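\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Energy stability and convergence of an implicit--explicit BDF2 scheme for gradient flows with arbitrary step ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou and Qiao proved that a variable-step BDF2 scheme of scalar auxiliary variable (SAV) type for gradient flows is energy stable and second order accurate when the adjacent step ratios stay below $4.8645$. We remove this restriction. A new energy inequality for the classical BDF2 formula, valid on every temporal mesh, leads to a linear and uniquely solvable SAV scheme which dissipates a modified energy for all step sizes and all step ratios. For $L^2$ and $H^{-1}$ gradient flows we prove an $H^2$ bound and a second order $H^1$ error estimate, with constants independent of the mesh. We also show that the unchanged Hou--Qiao scheme is second order accurate under any fixed bound on the ratios, whereas its energy law can fail for every ratio above the known threshold.
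\end{abstract}

\section{Introduction}
The Allen--Cahn and Cahn--Hilliard equations are the standard examples of a gradient flow
\[
\phi_t=-\operatorname{grad}_H E(\phi),\qquad\text{for which}\qquad \frac{d}{dt}E(\phi)=-\|\phi_t\|_H^2 .
\]
Their solutions alternate between short transients and long periods of slow motion. One would therefore like a scheme which inherits the energy law and lets the step size be chosen from the solution alone. For the second order backward differentiation formula (BDF2), the available theory limits the ratios $\gamma_n=\tau_n/\tau_{n-1}$ of adjacent steps.

The classical zero-stability bound is $1+\sqrt2$ \cite{Gr}. For parabolic equations, Becker \cite{Be} and Emmrich \cite{Em} allowed ratios up to $1.868$ and $1.91$. Liao and Zhang \cite{LZ} reached $3.561$ by means of discrete orthogonal convolution (DOC) kernels. This was raised in \cite{LJWZ,ZZ} to the positive root
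\[
\gamma_{**}\approx4.8645\qquad\text{of}\qquad \gamma^{3/2}=1+2\gamma .
\]
In this range Hou and Qiao \cite{HQ} combined BDF2 with the SAV approach \cite{SXY}, and obtained an unconditional energy law, an $H^2$ bound, and a second order error estimate. The last also requires $\tau_1\le\tau^{4/3}$, where $\tau$ is the largest step. They observed second order accuracy for ratios up to $7.72$ and asked whether $\gamma_{**}$ is optimal. Ratio conditions persist in later work such as \cite{ZFLX,SW}. To our knowledge, $\gamma_{**}$ is the largest bound under which convergence of BDF2 has been proved for these flows on general meshes.

Some results need no ratio condition. Li and Liao \cite{LL} proved that BDF2 is stable on arbitrary grids for ordinary differential equations. They require $\tau$ to be small relative to the reciprocal of the Lipschitz constant of the whole right-hand side, which excludes unbounded operators. Guo and Ma \cite{GM}, using a rescaling of the solution as in \cite{HS}, recently obtained monotonicity of an auxiliary scalar and a gradient bound for all ratios. That argument does not use the BDF2 equation, and they study convergence only numerically. Finally, one can avoid the issue by replacing BDF2 with the Crank--Nicolson formula \cite{SXY} or the methods of \cite{DLN}.

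We keep the classical BDF2 formula and prove the following.
\begin{enumerate}
\item A new linear BDF2--SAV scheme is uniquely solvable and energy stable on \emph{every} mesh (Theorem \ref{th:energy}). On every mesh it also satisfies an $H^2$ bound (Theorem \ref{th:H2}) and an $O(\tau^2)$ error estimate for both the phase function and the auxiliary variable (Theorem \ref{th:error}).
\item The scheme of \cite{HQ} itself is second order convergent under any fixed ratio bound, with no condition on $\tau_1$ (Theorem \ref{th:HQ}). For its energy law, however, $\gamma_{**}$ is sharp (Proposition \ref{pr:sharp}). Some change of the scheme is thus needed for the first item.
\end{enumerate}

The number $\gamma_{**}$ arises when the scheme is tested with $\phi^n-\phi^{n-1}$ and the BDF2 term is required to be positive by itself. We instead pass to an averaged form of the scheme, which is the DOC form of \cite{LZ,LL}, and also test the \emph{difference} of two consecutive equations. The use of multipliers goes back to \cite{NO}. The multiplier chosen here exploits the self-adjointness of the spatial operator.

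Section \ref{s2} presents the scheme and its energy law. Sections \ref{s3} and \ref{s4} contain the $H^2$ bound and the error analysis, and Section \ref{s5} discusses the scope of the results.

\section{Scalar auxiliary variable approach on arbitrary meshes}\label{s2}
Let $\Omega\subset\mathbb R^d$, $d\le3$, be a periodic box, or a smooth bounded domain with homogeneous Neumann conditions. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. We consider
\[
E(\phi)=\int_\Omega\Big(\frac{\varepsilon^2}{2}|\nabla\phi|^2+F(\phi)\Big)dx .
\]
Fix $\lambda>0$, let $g(s)=F(s)-\lambda s^2/2$, and set
\[
L=-\varepsilon^2\Delta+\lambda,\qquad M=(-\Delta)^k,\qquad A=ML .
\]
The $L^2$ gradient flow ($k=0$) and the $H^{-1}$ gradient flow ($k=1$) read
\begin{equation}\label{pde}
\phi_t+A\phi+Mg'(\phi)=0,\qquad \phi(0)=\phi^0 .
\end{equation}

Let $X^s$ be the Hilbert scale of $L$, with norm $\|u\|_s=\|L^{s/2}u\|$. On $X^s$ this norm is equivalent to the $H^s$ norm for all the values $s\ge0$ used below. Put
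\[
\langle u,v\rangle=(M^{-1}u,v),\qquad \|u\|_H^2=\langle u,u\rangle,\qquad \|f\|_*=\|M^{1/2}f\|,
\]
where $u,v$ have mean zero if $k=1$. Then $|(f,u)|\le\|f\|_*\|u\|_H$ and $\|Mf\|_H=\|f\|_*\le C\|f\|_k$.

Throughout, $\phi^0\in X^2$ and $g\in C^3(\mathbb R)$. As usual in the SAV approach, we assume that there are constants $C_0$ and $c_0$ with
\[
R(u):=\Big(2\int_\Omega g(u)\,dx+2C_0\Big)^{1/2}\ge c_0>0\qquad(u\in X^2).
\]
The variational derivative of $R$ is $B(u)=g'(u)/R(u)$. The auxiliary variable $r=R(\phi)$, which is $\sqrt2$ times that of \cite{HQ}, satisfies
\[
g'(\phi)=rB(\phi),\qquad r_t=(B(\phi),\phi_t),\qquad E(\phi)+C_0=\tfrac12\|\phi\|_1^2+\tfrac12r^2 .
\]

\subsection{An energy inequality for the BDF2 formula}
Let $0=t_0<\dots<t_N=T$ be any mesh, with $\tau_n=t_n-t_{n-1}$, $\tau=\max_n\tau_n$ and $\tau_0=0$. For a sequence $(u^n)$ write $\delta u^n=u^n-u^{n-1}$ and $v^n=\delta u^n/\tau_n$. The variable-step BDF2 formula is
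\[
\partial_2u^n=(1+\theta_n)v^n-\theta_nv^{n-1},\qquad \theta_n=\frac{\tau_n}{\tau_n+\tau_{n-1}}\qquad(n\ge2).
\]
We allow $\theta_1=1$ (trapezoidal start) or $\theta_1=0$ (backward Euler start, $\partial_2u^1=v^1$). In both cases
\begin{equation}\label{theta}
\theta_n^2\,\tau_{n-1}/\tau_n=\theta_n(1-\theta_n)\qquad(n\ge1).
\end{equation}
Define the \emph{average} $\bar u^n$ and the remainder $w^n$ by
\begin{equation}\label{avg}
\bar u^0=u^0,\qquad (1+\theta_n)\bar u^n-\theta_n\bar u^{n-1}=u^n,\qquad w^n=u^n-\bar u^n .
\end{equation}
Then $\bar u^n$ is a convex combination of $u^0,\dots,u^n$, and $|\bar u^n|\le|u^n|+\frac12|\bar u^{n-1}|$ in any seminorm. Moreover $w^0=0$ and
\begin{equation}\label{rel}
w^n=\theta_n\delta\bar u^n,\qquad \delta u^n+w^{n-1}=\delta\bar u^n+w^n=(1+\theta_n)\delta\bar u^n .
\end{equation}

We study the linear problem
\begin{equation}\label{lin}
v^n+A\bar u^n+Mh^n=0,\qquad n\ge1,
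\end{equation}
with $u^n\in X^1$ and $h^n\in X^k$, understood in $X^{-1-2k}$. If $k=1$, then $\delta u^n$ and $w^n$ have mean zero. By \eqref{avg}, problem \eqref{lin} is equivalent to its first step together with the BDF2 equations
\begin{equation}\label{bdf}
\partial_2u^n+Au^n+M\big[(1+\theta_n)h^n-\theta_nh^{n-1}\big]=0,\qquad n\ge2 .
\end{equation}
In particular, if $\theta_1=0$, the system $\partial_2u^n+Au^n+Mf^n=0$, $n\ge1$, is \eqref{lin} with $h^n=\bar f^n$.

\begin{lemma}\label{le:id}
Every sequence in a real inner product space satisfies
\[
(\bar u^n,\delta u^n)+(w^n,w^{n-1})\ge\tfrac12|u^n|^2-\tfrac12|u^{n-1}|^2 .
\]
\end{lemma}
\begin{proof}
Let $y=\delta\bar u^n$. By \eqref{rel}, the left side minus the right side equals
\[
\tfrac12|\delta u^n|^2-\theta_n(y,\delta u^n-w^{n-1})
=\tfrac12|(1-\theta_n)y-w^{n-1}|^2+\theta_n(1-\theta_n)|y|^2\ge0 .\qedhere
\]
\end{proof}

For $n\ge1$ define
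\[
P_n=\frac{\|\delta u^n\|_H}{\sqrt{\tau_n}},\quad Q_n=\frac{\|w^n\|_H}{\sqrt{\tau_n}},\quad
D_n=P_n^2+Q_{n-1}^2,\quad G_n=\frac14P_n^2+\frac32Q_n^2 ,
\]
and let all four vanish for $n=0$. We write $D_n[u]$ and $G_n[u]$ when the sequence must be specified. The Cauchy--Schwarz inequality, followed by \eqref{rel} and \eqref{theta}, gives
\begin{equation}\label{PQ}
\|\delta u^n\|_H+\|w^{n-1}\|_H\le\sqrt{(\tau_n+\tau_{n-1})D_n},\qquad
Q_n^2\le\frac{\theta_n}{(1+\theta_n)^2}D_n\le\frac14D_n .
\end{equation}
The next lemma is the main tool of the paper.

\begin{lemma}\label{le:key}
On every mesh, a solution of \eqref{lin} satisfies
\begin{equation}\label{key}
\delta\big(\tfrac12\|u^n\|_1^2+G_n\big)+\tfrac18D_n+\mathcal W_n\le0,\qquad
\mathcal W_n:=(h^n,\delta u^n)+\theta_n(\delta h^n,w^{n-1}),
\end{equation}
where the last term is zero for $n=1$. Consequently
\begin{equation}\label{L2}
\|u^n\|_1^2+\frac18\sum_{j=1}^nD_j\le\|u^0\|_1^2+36\sum_{j=1}^n\tau_j\|h^j\|_*^2 .
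\end{equation}
\end{lemma}
\begin{proof}
Pair \eqref{lin} with $\delta u^n$ in $\langle\cdot,\cdot\rangle$. For $n\ge2$, also pair the difference of the equations at levels $n$ and $n-1$ with $\theta_nw^{n-1}$. Since $\theta_n\delta\bar u^n=w^n$, the sum is
\[
P_n^2+\theta_n\langle\delta v^n,w^{n-1}\rangle+(L\bar u^n,\delta u^n)+(Lw^n,w^{n-1})+\mathcal W_n=0 .
\]
For $n=1$ the terms containing $w^0$ are absent. By Lemma \ref{le:id}, the two terms with $L$ add up to at least $\frac12\delta\|u^n\|_1^2$. By \eqref{theta} and $\theta_n(1-\theta_n)+\theta_n^2\le1$,
\[
\theta_n|\langle\delta v^n,w^{n-1}\rangle|
\le\big(\sqrt{\theta_n(1-\theta_n)}\,P_n+\theta_nP_{n-1}\big)Q_{n-1}
\le\tfrac14(P_n^2+P_{n-1}^2)+Q_{n-1}^2 .
\]
Hence the first two terms add up to at least
\[
\tfrac34P_n^2-\tfrac14P_{n-1}^2-Q_{n-1}^2=\delta G_n+\tfrac12D_n-\tfrac32Q_n^2\ge\delta G_n+\tfrac18D_n,
\]
where we used \eqref{PQ}. This proves \eqref{key}.

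With $a_n=\sqrt{\tau_n}\|h^n\|_*$ and $a_0=0$, \eqref{theta} also gives
\[
|\mathcal W_n|\le a_n\big(P_n+\tfrac12Q_{n-1}\big)+a_{n-1}Q_{n-1}\le\tfrac1{16}D_n+9(a_n^2+a_{n-1}^2).
\]
Summing \eqref{key} now yields \eqref{L2}.
\end{proof}

A second estimate will be used for the starting error.

\begin{lemma}\label{le:L1}
On every mesh, a solution of \eqref{lin} satisfies
\[
\|u^n\|_s\le\|u^0\|_s+\sum_{j=1}^n\tau_j\|Mh^j\|_s
\]
for every $s$ for which the right side is finite.
\end{lemma}
\begin{proof}
Consider the components along a common eigenfunction of $L$ and $M$, on which $A$ has the eigenvalue $\mu\ge0$. With $z=\tau_n\mu$ and $f=-Mh^n$, equations \eqref{avg} and \eqref{lin} give
\begin{align*}
(1+\theta_n+z)\bar u^n&=u^{n-1}+\theta_n\bar u^{n-1}+\tau_nf,\\
(1+\theta_n+z)u^n&=(1+\theta_n)u^{n-1}-\theta_nz\bar u^{n-1}+(1+\theta_n)\tau_nf .
\end{align*}
Thus $\max(|u^n|,|\bar u^n|)$ grows by at most $\tau_n|f|$ in step $n$. Sum over the steps, and apply Minkowski's inequality over the eigenfunctions.
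\end{proof}

\subsection{A linear IMEX BDF2 scheme}
Take $\theta_1=1$, so that $\bar\phi^n$ approximates $\phi$ at the midpoint of the $n$th step (Lemma \ref{le:cons}). Set $r^0=R(\phi^0)$, $b^0=B(\phi^0)$ and $\beta_0=\kappa_0=0$. For $n\ge1$, first compute a predictor $\hat\phi^n$ from
\begin{equation}\label{pred}
\frac{\hat\phi^n-\phi^{n-1}}{\tau_n/2}+A\hat\phi^n+Mg'(\phi^{n-1})=0,
\end{equation}
and put
\begin{equation}\label{kappa}
b^n=B(\hat\phi^n),\qquad \beta_n=\sqrt{\tau_n+\tau_{n-1}}\,\|\delta b^n\|_*,\qquad \kappa_n=\tfrac12\kappa_{n-1}+3\beta_n^2 .
\end{equation}
Then, with $b^{n-1/2}=(b^n+b^{n-1})/2$ and the averages \eqref{avg}, find $(\phi^n,r^n)$ such that
\begin{subequations}\label{scheme}
\begin{align}
\frac{\delta\phi^n}{\tau_n}+A\bar\phi^n+\bar r^nMb^n&=0,\label{sa}\\
\delta\bar r^n+\kappa_n\bar r^n&=(b^{n-1/2},\delta\bar\phi^n).\label{sb}
\end{align}
\end{subequations}
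By \eqref{bdf}, for $n\ge2$ the first equation amounts to
\[
\partial_2\phi^n+A\phi^n+M\big[(1+\theta_n)\bar r^nb^n-\theta_n\bar r^{n-1}b^{n-1}\big]=0 .
\]
This is the classical BDF2 method, with the nonlinear force extrapolated linearly from the last two midpoints to $t_n$.

The predictor is that of the Crank--Nicolson SAV scheme \cite{SXY}. It replaces the extrapolation $\phi^{n-1}+\gamma_n\delta\phi^{n-1}$, whose coefficients are unbounded on general meshes. Auxiliary variables at half steps appear, in a different form, in \cite{LZL}. The damping $\kappa_n$ compensates for the variation of $b^n$. We shall see that $\sum_n\kappa_n=O(\tau^2)$ for smooth solutions.

\begin{theorem}\label{th:energy}
For arbitrary positive steps $\tau_1,\tau_2,\dots$, the scheme \eqref{pred}--\eqref{scheme} has a unique solution in $X^2\times\mathbb R$, and
\begin{equation}\label{law}
\mathcal E^n-\mathcal E^{n-1}\le-\frac1{16}D_n[\phi]\le-\frac{\|\phi^n-\phi^{n-1}\|_H^2}{16\tau_n},\qquad n\ge1 .
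\end{equation}
Here the modified energy is
\[
\mathcal E^n=\tfrac12\|\phi^n\|_1^2+\tfrac12(r^n)^2+G_n[\phi]+S_n,\qquad
S_n=\big(\theta_n\kappa_n+\tfrac12\beta_n^2\big)(\bar r^n)^2+\tfrac1{32}D_n[\phi],
\]
with $S_0=0$. All its terms are nonnegative, and $\mathcal E^0=E(\phi^0)+C_0$.
\end{theorem}
\begin{proof}
\emph{Solvability.} Since $g'$ maps $X^2$ into itself, $\phi^{n-1}\in X^2$ implies $\hat\phi^n,b^n\in X^2$. Let $K_n=(1+\theta_n)/\tau_n+A$. Equation \eqref{sa} says that $\bar\phi^n=\psi_1-\bar r^n\psi_2$, where
\[
K_n\psi_1=(\phi^{n-1}+\theta_n\bar\phi^{n-1})/\tau_n,\qquad K_n\psi_2=Mb^n .
\]
Then \eqref{sb} becomes
\[
\big[1+\kappa_n+(b^{n-1/2},\psi_2)\big]\bar r^n=\bar r^{n-1}+(b^{n-1/2},\psi_1-\bar\phi^{n-1}).
\]
The quadratic form $\mathcal Q(f)=(f,K_n^{-1}Mf)$ satisfies $0\le\mathcal Q(f)\le\tau_n\|f\|_*^2$. Hence
\[
(b^{n-1/2},\psi_2)=\mathcal Q\big(b^n-\tfrac14\delta b^n\big)-\tfrac1{16}\mathcal Q(\delta b^n)\ge-\tfrac1{16}\beta_n^2 .
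\]
The coefficient of $\bar r^n$ is therefore at least $1$. Finally, \eqref{avg} determines $\phi^n\in X^2$ and $r^n$.

\emph{Energy law.} Write $\eta_n=\bar r^n$ and apply \eqref{key} with $u^n=\phi^n$ and $h^n=\eta_nb^n$. It suffices to show that
\begin{equation}\label{work}
\mathcal W_n\ge\delta\big(\tfrac12(r^n)^2+S_n\big)-\tfrac1{16}D_n .
\end{equation}
Let $U_n=r^n-\eta_n$, so that $U_n=\theta_n\delta\eta_n$ for $n\ge1$. Multiplying \eqref{sb} by $\theta_n$ gives
\[
(b^n,w^n)=U_n+\nu_n,\qquad \nu_n:=\theta_n\kappa_n\eta_n+\tfrac12(\delta b^n,w^n).
\]
The first identity also holds for $n=0$, with $U_0=\nu_0=0$. From $\delta\phi^n=\delta\bar\phi^n+\delta w^n$ and \eqref{sb} we then get
\[
(b^n,\delta\phi^n)=\delta r^n+\kappa_n\eta_n+\delta\nu_n+\big(\delta b^n,\tfrac12\delta\bar\phi^n-w^{n-1}\big).
\]
Insert this and $\delta h^n=\eta_n\delta b^n+(\delta\eta_n)b^{n-1}$ into $\mathcal W_n$. With $\zeta_n=(1-\theta_n)\eta_n+\theta_n\eta_{n-1}$ and \eqref{rel}, the result is
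\begin{equation}\label{split}
\begin{split}
\mathcal W_n={}&\big[\eta_n\delta r^n+U_nU_{n-1}\big]+(1+\theta_n)\kappa_n\eta_n^2-\zeta_n\nu_{n-1}\\
&+\eta_n\big(\delta b^n,\tfrac12\delta\phi^n+(\theta_n-\tfrac12)w^{n-1}\big).
\end{split}
\end{equation}

By Lemma \ref{le:id}, the square bracket is at least $\frac12(r^n)^2-\frac12(r^{n-1})^2$. By \eqref{PQ}, the modulus of the last term is at most
\[
\tfrac12|\eta_n|\beta_n\sqrt{D_n}\le\tfrac1{32}D_n+2\beta_n^2\eta_n^2 .
\]
Also by \eqref{PQ}, $|\nu_j|\le\theta_j\kappa_j|\eta_j|+\frac14\beta_j\sqrt{D_j}$ for $j\ge1$. Since $|\zeta_n\eta_{n-1}|\le\eta_{n-1}^2+\frac14\eta_n^2$ and $\zeta_n^2\le\eta_n^2+\eta_{n-1}^2$, we obtain for $n\ge2$
\begin{align*}
|\zeta_n\nu_{n-1}|
&\le\theta_{n-1}\kappa_{n-1}\big(\eta_{n-1}^2+\tfrac14\eta_n^2\big)+\tfrac1{32}D_{n-1}+\tfrac12\beta_{n-1}^2(\eta_n^2+\eta_{n-1}^2)\\
&\le S_{n-1}+\tfrac12\kappa_{n-1}\eta_n^2 .
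\end{align*}
The last step uses $\beta_{n-1}^2\le\kappa_{n-1}/3$, and the final bound is trivial for $n=1$. By \eqref{kappa}, the terms of \eqref{split} outside the square bracket thus add up to at least
\[
(\theta_n\kappa_n+\beta_n^2)\eta_n^2-S_{n-1}-\tfrac1{32}D_n\ge\delta S_n-\tfrac1{16}D_n .
\]
This proves \eqref{work}.
\end{proof}

The proof also gives the implementation. Each step requires three constant-coefficient solves, for $\hat\phi^n$, $\psi_1$ and $\psi_2$, and one linear scalar equation.

\subsection{Sharpness of $\gamma_{**}$ for the Hou--Qiao energy law}
In our notation, the BDF2 scheme of \cite{HQ} (the case $\sigma=1$ there) is
\begin{equation}\label{HQ}
\begin{gathered}
\partial_2\phi^n+A\phi^n+\xi_nV(\xi_n)Mg'(\phi^{*,n})=0,\\
\delta r^n=\frac{V(\xi_n)}{R(\phi^{n-1})}\big(g'(\phi^{*,n}),\delta\phi^n\big),\qquad \xi_n=\frac{r^n}{R(\phi^{n-1})}.
\end{gathered}
\end{equation}
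Here $\theta_1=0$, $r^0=R(\phi^0)$, $\phi^{*,1}=\phi^0$, and $\phi^{*,n}=\phi^{n-1}+\gamma_n\delta\phi^{n-1}$ for $n\ge2$. The function $V\in C^2(\mathbb R)$ satisfies $V(1)=1$ and $V'(1)=-1$. Testing with $\delta\phi^n$ shows that $\widetilde E^n=\frac12\|\phi^n\|_1^2+\frac12(r^n)^2$ obeys
\begin{equation}\label{HQid}
\delta\widetilde E^n=-\langle\partial_2\phi^n,\delta\phi^n\rangle-\tfrac12\|\delta\phi^n\|_1^2-\tfrac12(\delta r^n)^2 .
\end{equation}
In particular $\widetilde E^1\le\widetilde E^0$. On a mesh of constant ratio $\gamma$, the modified energy of \cite{HQ} is $\widetilde E^n+c_1P_n^2$ with $c_1=\gamma^{3/2}/(2+2\gamma)$. The following result shows that it need not be monotone if $\gamma>\gamma_{**}$. It also excludes every other nonincreasing functional which starts at $\widetilde E^0$ and dominates $\widetilde E^n$.

\begin{proposition}\label{pr:sharp}
Let $k=0$, $\gamma>\gamma_{**}$ and $c_1\ge0$. There are $g\in C_c^\infty(\mathbb R)$, an admissible $C_0$, a mesh with $\gamma_n\equiv\gamma$, and a solution of \eqref{HQ} with $\xi_n\equiv1$, such that $\widetilde E^N>\widetilde E^0+c_1P_1^2$.
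\end{proposition}
\begin{proof}
Let $c=(\gamma^{3/2}-1-2\gamma)/(1+\gamma)>0$ and fix $N$ with $(N-1)c>1+c_1$. For small $\alpha>0$ take $\tau_n=\alpha\gamma^n$. Define spatially constant functions $\phi^0<\dots<\phi^N$ by
\[
\delta\phi^n/\tau_n=\gamma^{-n/2},\qquad \phi^1=-\gamma^{-1/2}/\lambda .
\]
The numbers $\phi^{*,n}$ are also strictly increasing. Set $a_n=-\partial_2\phi^n-\lambda\phi^n$. Then $a_1=0$, and $a_n=O(1)$ as $\alpha\to0$. Starting from $r^0=1$, let $r^n$ be the root near $1$ of $r^n\delta r^n=|\Omega|a_n\delta\phi^n$. Then $r^1=r^0$ and $\delta r^n=O(\alpha)$.

Take $C_0=\frac12$. For small $\alpha$ we can choose $g\in C_c^\infty(\mathbb R)$ with $|g|\le1/(4|\Omega|)$ and
\[
g(\phi^{n-1})=\frac{(r^n)^2-1}{2|\Omega|},\qquad g'(\phi^{*,n})=a_n\qquad(1\le n\le N),
\]
because the values are prescribed at distinct points, and so are the derivatives. Then $R^2\ge\frac12$ and $R(\phi^{n-1})=r^n$, and \eqref{HQ} holds with $\xi_n=1$.

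We have $(\partial_2\phi^1,\delta\phi^1)=P_1^2=\alpha|\Omega|$, and $(\partial_2\phi^n,\delta\phi^n)=-c\alpha|\Omega|$ for $n\ge2$. By \eqref{HQid},
\[
\widetilde E^N-\widetilde E^0-c_1P_1^2=\alpha|\Omega|\big((N-1)c-1-c_1\big)+O(\alpha^2),
\]
which is positive for small $\alpha$.
\end{proof}

\section{$H^2$ bound on arbitrary meshes}\label{s3}
We return to the scheme \eqref{pred}--\eqref{scheme} and write $h^n=\bar r^nb^n$. Theorem \ref{th:energy} implies
\begin{equation}\label{H1}
\|\phi^n\|_1^2+(r^n)^2\le2\mathcal E^0,\qquad (\bar r^n)^2\le2\mathcal E^0,\qquad \sum_nD_n[\phi]\le16\mathcal E^0 .
\end{equation}
Applying \eqref{L2} to $L^{1/2}\phi^n$ gives
\begin{equation}\label{lift}
\|\phi^n\|_2^2+\frac18\sum_{j\le n}D_j[L^{1/2}\phi]\le\|\phi^0\|_2^2+C\sum_{j\le n}\tau_j\|h^j\|_{1+k}^2 .
\end{equation}
Let $J_n=(I+\tau_nA/2)^{-1}$. Both $J_n$ and $I-J_n=\frac{\tau_n}2AJ_n$ are contractions in every $X^s$ and in $\|\cdot\|_H$, and
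\begin{equation}\label{J}
\hat\phi^n=J_n\phi^{n-1}-(I-J_n)L^{-1}g'(\phi^{n-1}).
\end{equation}
We shall also use
\begin{equation}\label{GN}
\Delta g'(u)=g''(u)\Delta u+g'''(u)|\nabla u|^2,\qquad \|\nabla u\|_{L^4}^2\le C\|u\|_{L^\infty}\|u\|_2 .
\end{equation}
As in Shen and Xu \cite{SX}, we absorb the nonlinear term by interpolation. The growth condition below covers the double-well potential.

\begin{theorem}\label{th:H2}
Assume $|g'''(s)|\le C(1+|s|^q)$, with $q\ge0$ arbitrary if $d\le2$ and $q=1$ if $d=3$. Then for $\phi^0\in X^2$ and every mesh,
\[
\max_n\|\phi^n\|_2^2\le C(1+T),
\]
where $C$ is independent of the mesh and of $T$.
\end{theorem}
\begin{proof}
Let $u\in X^2$ range over a bounded subset of $X^1$. Sobolev embedding gives $\|g'(u)\|\le C$. We also have $\|u\|_{L^\infty}^{q+1}\le C\|u\|_2$. For $d=3$ this is Agmon's inequality, and for $d\le2$ it follows from $X^{1+1/(q+1)}\subset L^\infty$ and interpolation. With \eqref{GN} we obtain
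\[
\|g'(u)\|_{1+k}\le C(1+\|u\|_2)^{1+k}.
\]

Put $\tilde\phi^n=J_n\phi^{n-1}\in X^4$. By \eqref{H1} and \eqref{J}, the functions $\tilde\phi^n$ and $\hat\phi^n$ are bounded in $X^1$, and $\|\hat\phi^n-\tilde\phi^n\|_2\le C$. Interpolation between $X^1$ and $X^{3+k}$ therefore gives
\begin{equation}\label{sub}
\|h^n\|_{1+k}\le C\big(1+\|\tilde\phi^n\|_{3+k}\big)^{(1+k)/(2+k)}.
\end{equation}
Since $\phi^{n-1}=\bar\phi^n+w^n-\delta\phi^n$, equation \eqref{sa} implies
\[
A\tilde\phi^n=-J_n\Big(\frac{\delta\phi^n}{\tau_n}+Mh^n\Big)+\frac2{\tau_n}(I-J_n)(w^n-\delta\phi^n).
\]
Using $\|u\|_{3+k}\le C(\|u\|_1+\|L^{1/2}Au\|_H)$ and \eqref{PQ}, we find
\[
\tau_n\|\tilde\phi^n\|_{3+k}^2\le C\big(\tau_n+D_n[L^{1/2}\phi]+\tau_n\|h^n\|_{1+k}^2\big).
\]

Let $Y=\sum_n\tau_n\|\tilde\phi^n\|_{3+k}^2$ and $\Lambda=\sum_n\tau_n\|h^n\|_{1+k}^2$; both are finite. The last estimate and \eqref{lift} give $Y\le C(1+T+\Lambda)$. By \eqref{sub} and Young's inequality, $\Lambda\le\alpha Y+C_\alpha T$ for every $\alpha>0$. Hence $\Lambda\le C(1+T)$, and \eqref{lift} completes the proof.
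\end{proof}

\section{Error analysis}\label{s4}
No growth condition is needed in this section. We assume that
\begin{equation}\label{reg}
g\in C^5(\mathbb R),\qquad \phi\in H^2(0,T;X^{2+k})\cap C^2([0,T];X^1).
\end{equation}
The chain rule and Sobolev embedding then give $r\in W^{2,\infty}(0,T)$ and
\begin{equation}\label{reg2}
g'(\phi),\,B(\phi)\in W^{2,\infty}(0,T;X^1),\qquad Mg'(\phi)\in W^{1,\infty}(0,T;X^1).
\end{equation}
Differentiating \eqref{pde} twice shows that $\int_0^T\|\phi_{ttt}\|_H^2\,dt<\infty$.

We need two standard estimates for $u,\tilde u\in X^2$. By \eqref{GN},
\begin{equation}\label{moser}
\|g'(u)\|_2\le C(\|u\|_{L^\infty})\,(1+\|u\|_2).
\end{equation}
By H\"older's inequality and $H^1\subset L^6$,
\begin{equation}\label{lip}
\|g'(u)-g'(\tilde u)\|_1+\|B(u)-B(\tilde u)\|_1+|R(u)-R(\tilde u)|\le C(\|u\|_2,\|\tilde u\|_2)\,\|u-\tilde u\|_1 .
\end{equation}

Write $\Phi^n=\phi(t_n)$, $e^n=\phi^n-\Phi^n$ and $Z_n=\max_{j\le n}\|e^j\|_1$. Let $m_0=0$ and $m_n=(t_{n-1}+t_n)/2$. Constants may depend on the data, on $T$ and on the norms in \eqref{reg}, but not on $n$ or the mesh.

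\subsection{The new scheme}
\begin{lemma}\label{le:cons}
Let $\theta_1=1$ and $\rho^n=\bar\Phi^n-\phi(m_n)$. On every mesh,
\[
\max_n\|\rho^n\|_1\le C\tau^2,\qquad \sum_n\tau_n\|\rho^n\|_{2+k}^2\le C\tau^4 .
\]
\end{lemma}
\begin{proof}
By \eqref{avg}, $\rho^n=\bar\sigma^n$, where $\sigma^0=0$ and
\[
\sigma^n=\phi(t_n)-(1+\theta_n)\phi(m_n)+\theta_n\phi(m_{n-1}).
\]
Since $t_n=(1+\theta_n)m_n-\theta_nm_{n-1}$, this expression vanishes for affine functions of $t$. Taylor's formula gives $\|\sigma^n\|_1\le C\tau^2$ and
\[
\|\sigma^n\|_{2+k}^2\le C\tau^3\int_{m_{n-1}}^{t_n}\|\phi_{tt}\|_{2+k}^2\,dt .
\]
Both claims follow from $\|\rho^n\|_s\le\sum_{j\le n}2^{j-n}\|\sigma^j\|_s$, the second by Young's convolution inequality.
\end{proof}

\begin{theorem}\label{th:error}
Assume \eqref{reg}. There is a constant $C$ such that, on every mesh of $[0,T]$, the solution of \eqref{pred}--\eqref{scheme} satisfies
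\[
\max_n\big(\|\phi^n-\phi(t_n)\|_1+|r^n-r(t_n)|\big)\le C\tau^2,\qquad
\max_n\big|\mathcal E^n-E(\phi(t_n))-C_0\big|\le C\tau .
\]
\end{theorem}
\begin{proof}
By Theorem \ref{th:energy}, both left sides are bounded independently of the mesh. It therefore suffices to treat $\tau\le\tau_*$, where $\tau_*\le1$ is a small mesh-independent number. We argue by induction and suppose that
\begin{equation}\label{ind}
\|e^j\|_{7/4}\le1\qquad(0\le j\le n-1).
\end{equation}
In Steps 1--4, $1\le j\le n$.

\emph{Step 1: $H^2$ bound.} Since $X^{7/4}\subset L^\infty$, \eqref{ind} and \eqref{J} bound $\phi^{j-1}$ and $\hat\phi^j$ in $X^{7/4}$ and in $L^\infty$. They also give $\|\hat\phi^j\|_2\le\|\phi^{j-1}\|_2+C$. By \eqref{moser} and \eqref{H1}, $\|h^j\|_2\le C(1+\|\phi^{j-1}\|_2)$. Gr\"onwall's lemma applied to \eqref{lift} yields
\[
\|\phi^j\|_2+\|\hat\phi^j\|_2\le C .
\]
Thus \eqref{lip} applies with a fixed constant.

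\emph{Step 2: the predictor.} Let $\varrho^j=\phi(m_j)-\Phi^{j-1}-\frac{\tau_j}2\phi_t(m_j)$, so that $\|\varrho^j\|_1\le C\tau^2$. Comparing \eqref{pred} with \eqref{pde} at $m_j$, we get
\begin{align*}
\hat\phi^j-\phi(m_j)={}&J_j(e^{j-1}-\varrho^j)-(I-J_j)L^{-1}\big[g'(\phi^{j-1})-g'(\Phi^{j-1})\big]\\
&+\tfrac{\tau_j}2J_jM\big[g'(\phi(m_j))-g'(\Phi^{j-1})\big].
\end{align*}
Set $B^j=B(\phi(m_j))$ and note that $B^0=b^0$. By \eqref{reg2} and \eqref{lip},
\begin{equation}\label{berr}
\|b^j-B^j\|_1\le C(Z_{j-1}+\tau^2).
\end{equation}
Hence $\|\delta b^j\|_*\le C(Z_{j-1}+\tau)$. Since $Z_j\le C$, it follows from \eqref{kappa} that
\begin{equation}\label{ksum}
\sum_{i\le j}\kappa_i\le6\sum_{i\le j}\beta_i^2\le C(Z_j+\tau)^2\le C(Z_j+\tau^2).
\end{equation}

\emph{Step 3: the auxiliary variable.} Let $B^{i-1/2}=(B^i+B^{i-1})/2$. From $r_t=(B(\phi),\phi_t)$, \eqref{reg} and \eqref{reg2},
\[
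r(m_i)-r(m_{i-1})=\big(B^{i-1/2},\phi(m_i)-\phi(m_{i-1})\big)+O\big((m_i-m_{i-1})^3\big).
\]
Put $z^i=\bar\phi^i-\phi(m_i)=\bar e^i+\rho^i$. Then $z^0=0$ and $\|z^i\|_1\le Z_i+C\tau^2$. Subtract the last display from \eqref{sb} and sum to obtain
\[
\bar r^j-r(m_j)=\sum_{i=1}^j(b^{i-1/2}-B^{i-1/2},\delta\bar\phi^i)+\sum_{i=1}^j(B^{i-1/2},\delta z^i)-\sum_{i=1}^j\kappa_i\bar r^i+O(\tau^2).
\]
For the first sum, use \eqref{berr} and the bound
\[
\sum_i\|\delta\bar\phi^i\|_H\le\sum_i\sqrt{(\tau_i+\tau_{i-1})D_i[\phi]}\le\sqrt{32T\mathcal E^0},
\]
which follows from \eqref{rel}, \eqref{PQ} and \eqref{H1}. Summation by parts bounds the second sum by $C\max_{i\le j}\|z^i\|$, because $t\mapsto B(\phi(t))$ has bounded variation in $L^2$. The third sum is controlled by \eqref{ksum} and \eqref{H1}. Therefore
\begin{equation}\label{rerr}
|\bar r^j-r(m_j)|\le C(Z_j+\tau^2).
\end{equation}

\emph{Step 4: the phase function.} Let $[\,\cdot\,]_j$ denote the mean over $(t_{j-1},t_j)$. Taking this mean in \eqref{pde} shows that $e^j$ solves \eqref{lin} with $h^j$ replaced by
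\[
f^j=\bar r^jb^j-[g'(\phi)]_j+L\big(\rho^j+\phi(m_j)-[\phi]_j\big).
\]
Since $g'(\phi(m_j))=r(m_j)B^j$, the estimates \eqref{berr}, \eqref{rerr} and the error bound for the midpoint rule give
\[
\|f^j\|_*^2\le C\Big(Z_j^2+\tau^4+\|\rho^j\|_{2+k}^2+\tau^3\int_{t_{j-1}}^{t_j}\|\phi_{tt}\|_{2+k}^2\,dt\Big).
\]
By \eqref{L2} and Lemma \ref{le:cons},
\[
Z_j^2+\sum_{i\le j}D_i[e]\le C\tau^4+C\sum_{i\le j}\tau_iZ_i^2 .
\]
For $C\tau_*\le\frac12$, Gr\"onwall's lemma gives $Z_n^2+\sum_{i\le n}D_i[e]\le C\tau^4$. By Step 1,
\[
\|e^n\|_{7/4}\le\|e^n\|_1^{1/4}\|e^n\|_2^{3/4}\le C\tau^{1/2}\le1
\]
for small $\tau_*$. No constant depends on $n$, so the induction is complete.

\emph{Step 5: conclusion.} The estimate for $r^n=(1+\theta_n)\bar r^n-\theta_n\bar r^{n-1}$ follows from \eqref{rerr} and $r\in W^{2,\infty}$. Hence
\[
\tfrac12\|\phi^n\|_1^2+\tfrac12(r^n)^2=E(\phi(t_n))+C_0+O(\tau^2).
\]
By \eqref{PQ}, $D_n[\Phi]\le C\tau+\frac14D_{n-1}[\Phi]$, so $D_n[\Phi]\le C\tau$. Together with \eqref{ksum}, this gives
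\[
G_n[\phi]+S_n\le C\big(D_n[\Phi]+D_n[e]+\kappa_n\big)\le C\tau .\qedhere
\]
\end{proof}

\subsection{The Hou--Qiao scheme}
Although its energy law can fail beyond $\gamma_{**}$, the scheme \eqref{HQ} still converges. This accounts for the observation in \cite{HQ} mentioned in the introduction.

\begin{theorem}\label{th:HQ}
Assume \eqref{reg} and let $\Gamma<\infty$ be arbitrary. There are $\tau_*>0$ and $C$, depending also on $\Gamma$, with the following property. If $\gamma_n\le\Gamma$ for all $n\ge2$ and $\tau\le\tau_*$, then \eqref{HQ} has exactly one solution with all $\xi_n\in[\frac12,\frac32]$, and
\[
\max_n\|\phi^n-\phi(t_n)\|_1\le C\tau^2,\qquad \max_n|r^n-r(t_n)|\le C\tau .
\]
\end{theorem}
\begin{proof}
Let $y^j=r^j-R(\phi^j)$. Suppose that the steps $j\le n-1$ have been computed, with $\xi_j\in[\frac12,\frac32]$, $\|e^j\|_{7/4}\le1$ and $|y^j|\le\sqrt\tau$.

\emph{Step 1: solvability.} For a trial value $\xi_n=\xi\in[\frac12,\frac32]$, let $\phi^n(\xi)$ solve the first equation of \eqref{HQ}. Then $\phi^0,\dots,\phi^n(\xi)$ solve \eqref{lin}, where $h^j$ is the average \eqref{avg} of $\xi_jV(\xi_j)g'(\phi^{*,j})$. In every norm,
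\[
|\phi^{*,j}|\le(1+2\Gamma)\max_{i<j}|\phi^i| .
\]
Thus \eqref{moser} gives $\|h^j\|_2\le C(1+\max_{i<j}\|\phi^i\|_2)$. Apply \eqref{L2} to $L^{1/2}\phi^j$ and use Gr\"onwall's lemma; then apply \eqref{L2} to $\phi^j$. For $j\le n$ this yields
\begin{equation}\label{HQb}
\|\phi^j\|_2\le C,\qquad \|\delta\phi^j\|_H\le C\sqrt\tau,\qquad \sum_{j\le n}\|\delta\phi^j\|_H\le C .
\end{equation}
The remaining equations of \eqref{HQ} say that $\xi=\Theta(\xi)$, where
\[
\Theta(\xi)=1+\frac{y^{n-1}}{R(\phi^{n-1})}+\frac{V(\xi)}{R(\phi^{n-1})^2}\big(g'(\phi^{*,n}),\phi^n(\xi)-\phi^{n-1}\big).
\]
We have $\partial_\xi\phi^n=-(\xi V)'K_n^{-1}Mg'(\phi^{*,n})$, so $\|\partial_\xi\phi^n\|_H\le C\tau$. Hence $|\Theta-1|+|\Theta'|\le C\sqrt\tau$ on $[\frac12,\frac32]$. For small $\tau_*$, the map $\Theta$ has a unique fixed point $\xi_n$ in this interval, and $|\xi_n-1|\le C\sqrt\tau$.

\emph{Step 2: the auxiliary variable.} For $j\le n$ we have $\|\delta\phi^j\|_1\le C(\tau+Z_j)$. Therefore
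\[
|\xi_j-1|=\frac{|y^j+R(\phi^j)-R(\phi^{j-1})|}{R(\phi^{j-1})}\le C(|y^j|+\tau+Z_j).
\]
Moreover,
\[
\delta y^j=\Big(\frac{V(\xi_j)g'(\phi^{*,j})}{R(\phi^{j-1})}-\int_0^1B(\phi^{j-1}+s\,\delta\phi^j)\,ds,\ \delta\phi^j\Big).
\]
Comparing both terms in the first argument with $B(\phi^{j-1})$ and using \eqref{lip}, we find
\[
|\delta y^j|\le C(|y^j|+\tau+Z_j)\|\delta\phi^j\|_H .
\]
By \eqref{HQb}, the weights $\|\delta\phi^j\|_H$ are small and have bounded sum. Since $y^0=0$, Gr\"onwall's lemma gives $|y^j|+|\xi_j-1|\le C(\tau+Z_j)$. The conditions on $V$ and $Z_j\le C$ then imply
\begin{equation}\label{xi}
|\xi_jV(\xi_j)-1|\le C|\xi_j-1|^2\le C(\tau^2+Z_j).
\end{equation}

\emph{Step 3: the phase function.} The error satisfies $\partial_2e^j+Ae^j+Mf^j+\mathcal T^j=0$, with
\[
f^j=\xi_jV(\xi_j)g'(\phi^{*,j})-g'(\Phi^j),\qquad \mathcal T^j=\partial_2\Phi^j-\phi_t(t_j).
\]
If $k=1$, then $\mathcal T^j$ has mean zero. By linearity, write $e=e_{\rm I}+e_{\rm II}$, where both parts start from zero, $e_{\rm I}$ is driven by the forcing at $j=1$, and $e_{\rm II}$ by the forcing at $j\ge2$.

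Step 1 at the first level gives $|\xi_1V(\xi_1)-1|\le C\tau$. Hence $\|Mf^1+\mathcal T^1\|_1\le C\tau$, by \eqref{reg} and \eqref{reg2}. The average of this forcing at level $j$ is at most $C2^{-j}\tau$ in $X^1$. Lemma \ref{le:L1} therefore gives $\|e_{\rm I}^j\|_1\le C\tau^2$.

For $j\ge2$ we have $\|\phi^{*,j}-\Phi^j\|_1\le C(\tau^2+Z_j)$. By \eqref{lip} and \eqref{xi}, $\|f^j\|_*\le C(\tau^2+Z_j)$. Since $Z_j$ is nondecreasing, the averages obey the same bound. Next,
\[
\mathcal T^j=(1+\theta_j)[\phi_t]_j-\theta_j[\phi_t]_{j-1}-\phi_t(t_j)
\]
vanishes when $\phi_t$ is affine in $t$, so
\[
\|\mathcal T^j\|_H^2\le C\tau^3\int_{t_{j-2}}^{t_j}\|\phi_{ttt}\|_H^2\,dt .
\]
Averaging increases the $\ell^2$ norm of this sequence by a factor of at most $2$. Applying \eqref{L2} to $e_{\rm II}$, we arrive at
\[
Z_j^2\le C\tau^4+C\sum_{i\le j}\tau_iZ_i^2\qquad(j\le n).
\]
For small $\tau_*$ it follows that $Z_n\le C\tau^2$. Consequently $|y^n|\le C\tau\le\sqrt\tau$ and $\|e^n\|_{7/4}\le C\tau^{1/2}\le1$, which closes the induction. Finally, $|r^n-r(t_n)|\le|y^n|+CZ_n\le C\tau$.
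\end{proof}

\section{Concluding remarks}\label{s5}
The threshold $4.8645$ is sharp for the energy law of the Hou--Qiao scheme, but it limits neither the convergence of that scheme nor the stability of BDF2 for self-adjoint parabolic problems. With the treatment \eqref{pred}--\eqref{scheme} of the nonlinear term, unique solvability, energy dissipation, the $H^2$ bound and second order convergence hold on every temporal mesh. The price is one more constant-coefficient solve per step.

As in \cite{HQ}, the analysis is semi-discrete and the dissipated quantity is a modified energy. A few of our hypotheses are stronger than those stated there: we take $\lambda>0$, Theorem \ref{th:H2} uses a growth condition, and Section \ref{s4} assumes $g\in C^5$. The standard double-well model satisfies all of them. For the unchanged scheme \eqref{HQ}, the constants depend on $\Gamma$, and we make no claim when the ratios are unbounded under refinement. We have not carried out numerical experiments.

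\begin{thebibliography}{99}
\bibitem{Be} J. Becker, \emph{A second order backward difference method with variable steps for a parabolic problem}, BIT, 38 (1998), pp. 644--662.
\bibitem{DLN} G. Dahlquist, W. Liniger, and O. Nevanlinna, \emph{Stability of two-step methods for variable integration steps}, SIAM J. Numer. Anal., 20 (1983), pp. 1071--1085.
\bibitem{Em} E. Emmrich, \emph{Stability and error of the variable two-step BDF for semilinear parabolic problems}, J. Appl. Math. Comput., 19 (2005), pp. 33--55.
\bibitem{Gr} R. D. Grigorieff, \emph{Stability of multistep-methods on variable grids}, Numer. Math., 42 (1983), pp. 359--377.
\bibitem{GM} Y. Guo and Z. Ma, \emph{Linear adaptive variable time step schemes for the anisotropic phase field dendritic crystal growth model}, arXiv:2611.05977.
\bibitem{HQ} D. Hou and Z. Qiao, \emph{An implicit--explicit second order BDF numerical scheme with variable steps for gradient flows}, arXiv:2204.00233.
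\bibitem{HS} F. Huang and J. Shen, \emph{Implicit-explicit BDF$k$ SAV schemes for general dissipative systems and their error analysis}, arXiv:2103.06344.
\bibitem{LL} Z. Li and H.-L. Liao, \emph{Stability of variable-step BDF2 and BDF3 methods}, SIAM J. Numer. Anal., 60 (2022); arXiv:2201.00527.
\bibitem{LJWZ} H.-L. Liao, B. Ji, L. Wang, and Z. Zhang, \emph{Mesh-robustness of an energy stable BDF2 scheme with variable steps for the Cahn--Hilliard model}, J. Sci. Comput., 92 (2022).
\bibitem{LZ} H.-L. Liao and Z. Zhang, \emph{Analysis of adaptive BDF2 scheme for diffusion equations}, Math. Comp., 90 (2021), pp. 1207--1226.
\bibitem{LZL} Z. Liu, N. Zheng, and X. Li, \emph{Linear, decoupled and positivity-preserving staggered mesh schemes for general dissipative systems with arbitrary energy distributions}, arXiv:2503.11421.
\bibitem{NO} O. Nevanlinna and F. Odeh, \emph{Multiplier techniques for linear multistep methods}, Numer. Funct. Anal. Optim., 3 (1981), pp. 377--423.
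\bibitem{SX} J. Shen and J. Xu, \emph{Convergence and error analysis for the scalar auxiliary variable (SAV) schemes to gradient flows}, SIAM J. Numer. Anal., 56 (2018), pp. 2895--2912.
\bibitem{SXY} J. Shen, J. Xu, and J. Yang, \emph{The scalar auxiliary variable (SAV) approach for gradient flows}, J. Comput. Phys., 353 (2018), pp. 407--416.
\bibitem{SW} S. Shergill and J. F. Williams, \emph{Energy-rate equidistribution for adaptive SSAV--BDF2 integration of gradient flows}, arXiv:2610.30454.
\bibitem{ZFLX} B. Zhang, H. Fu, R. Lan, and S. Xie, \emph{Energy dissipation law and maximum bound principle-preserving linear BDF2 schemes with variable steps for the Allen--Cahn equation}, arXiv:2502.04616.
\bibitem{ZZ} J. Zhang and C. Zhao, \emph{Sharp error estimate of BDF2 scheme with variable time steps for linear reaction-diffusion equations}, J. Math., 41 (2021), pp. 471--488.
\end{thebibliography}
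\end{document}
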